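# Cells in type B and the exotic Robinson–Schensted correspondence

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $W=W_n$ be the Weyl group of type $B_n$, with simple reflections $s_0,s_1,\dots,s_{n-1}$, where $s_0s_1$ has order $4$. Let $H$ be its Hecke algebra over $\mathcal A=\mathbf Z[u^{\pm1},v^{\pm1}]$, the parameter $u$ being attached to $s_0$ and $v$ to the other $s_i$. A basis of a Hecke algebra indexed by the Weyl group gives rise to left cells, left cell modules and a partially ordered set of two-sided cells.

For a symmetric group, the basis of Kazhdan and Lusztig [KL] has three well known properties.

(a) Its structure constants have nonnegative coefficients.

(b) Its left cell modules are irreducible.

(c) Its cells are described by a nilpotent cone. The two-sided cells are ordered as the nilpotent orbits are. The left cells are given by the Robinson–Schensted correspondence, which records relative positions of components of Springer fibres [St].

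In type $B_n$, $n\ge2$, the Kazhdan–Lusztig basis with equal parameters satisfies (a) but not (b). For asymptotic parameters it satisfies (b), by Bonnafé and Iancu [BI], but (a) fails already for $n=2$, see [L, §7]. This leaves the problem of finding a basis of $H$ with all three properties. We solve it here, with $u,v$ independent.

**0.2.** The nilpotent cone which we use is the exotic one of Kato [K09]. Its orbits $\mathcal O_\lambda$ are indexed by the set $\mathcal P_n$ of bipartitions $\lambda=(\mu;\nu)$ of $n$, which also indexes the irreducible representations $E^\lambda$ of $W$. Write $\lambda'\le\lambda$ if each partial sum of $\mu'_1,\nu'_1,\mu'_2,\nu'_2,\dots$ is at most the corresponding partial sum of $\mu_1,\nu_1,\mu_2,\nu_2,\dots$. By Achar and Henderson [AH], this is the closure order.

Nandakumar, Rosso and Saunders [NRS1], [NRS2] obtained from this cone a bijection between $W$ and the pairs of standard bitableaux of equal shape, and they described it by an insertion algorithm. Let $(P(w),Q(w))$ be the pair which it attaches to $w_0w$, where $w_0$ is the longest element. Let $\sigma(w)\in\mathcal P_n$ be the common shape. The definitions are recalled in 4.1 and 5.1.

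The basis which we use is due to Antor and Elias [AE]. They showed that in characteristic $2$, if both Cartan entries joining $s_0$ and $s_1$ are zero, the Hecke category has a second grading and categorifies $H$. The indecomposable objects give a basis $\{\mathbf b_w\}$ of $H$, their *double-0-2 canonical basis*. It satisfies 0.1(a) by construction. As far as we know, its cells have not been determined for general $n$, and the bijection above has not been identified with the cells of any basis of $H$.

**0.3.** Our main result is the following.

**Theorem.** *For the basis $\{\mathbf b_w\}$ of $H$ the following hold.*

(a) *The two-sided cells are the sets $J_\lambda=\{w;\sigma(w)=\lambda\}$, $\lambda\in\mathcal P_n$.*

(b) *The module carried by any left cell in $J_\lambda$ specializes to $E^\lambda$ at $u=v=1$. In particular it is absolutely irreducible over $\mathbf Q(u,v)$.*

(c) *Two elements $x,y$ lie in the same left (resp. right) cell if and only if $Q(x)=Q(y)$ (resp. $P(x)=P(y)$).*

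(d) *We have $J_{\lambda'}\le J_\lambda$ if and only if $\lambda'\le\lambda$.*

Here cells are ordered so that $\{1\}$ is the smallest.

**0.4.** We mention two consequences.

(a) *Every irreducible representation of $H$ over $\mathbf Q(u,v)$ has a basis in which all $\mathbf b_w$ act by matrices over $\mathbf N[u^{\pm1},v^{\pm1}]$. It is categorified by the subquotient of the Hecke category attached to a left cell.*

This is immediate from 0.3(b). Its analogue for the Kazhdan–Lusztig basis is false: for $n=2$, the basis element of $s_0s_1s_0$ acts on $E^{(1^2;\emptyset)}$ by $-2$.

Now let $\mathcal A\to F$ be any homomorphism to a field and let $\Delta$ be a simple $F\otimes H$-module.

(b) *The set of $\lambda\in\mathcal P_n$ for which the decomposition number $d_{\lambda,\Delta}$ is nonzero has a smallest element for $\le$.*

Thus one order serves for all fields and all values of the two parameters. The proof is in 7.1.

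**0.5.** The main step of the proof is that induction from the non-parabolic subgroup $W_a\times W_b$ preserves positivity (§2). Positivity with respect to reflection subgroups was studied by Williamson [W] for the usual $p$-canonical bases. We obtain the case that we need by the familiar method of completing Soergel bimodules at a point other than the origin.

Starting from one dimensional representations, as in Macdonald's construction [M], we then get a positive module for every $\lambda$. We analyse these modules by the Perron–Frobenius method of Kildetoft and Mazorchuk [KM].

For the usual $p$-canonical bases, cells were studied by Jensen [J], who determined them in type $A$. See [EJ] for computations in small rank, and [MRT] for the subregular and submaximal cells.

**0.6.** *Notation.* The group $W$ acts by signed permutations on a basis $\epsilon_1,\dots,\epsilon_n$. Here $s_0$ changes the sign of $\epsilon_1$, and $s_i$ exchanges $\epsilon_i,\epsilon_{i+1}$ for $i\ge1$. We also regard elements of $W$ as permutations of $\{\pm1,\dots,\pm n\}$. The positive roots are the $\epsilon_i$ and the $\epsilon_j\pm\epsilon_i$ with $i<j$. We write $S$ for the set of simple reflections and $<$ for the Bruhat order.

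The representations $E^\lambda$ are taken over $\mathbf R$, with the usual labels. Thus $E^{(n;\emptyset)}$ is trivial, $E^{(\emptyset;1^n)}$ is the sign, and $E^{(\mu;\emptyset)}$ factors through the symmetric group. Induction from $W_a\times W_b$ is given by the Littlewood–Richardson rule in each component. Bipartitions are added part by part.

## Contents

1. The basis $b_w$.
2. Induction from $W_a\times W_b$.
3. The modules $N_\lambda$.
4. The map $\sigma$.
5. Left cells.
6. The order on two-sided cells.
7. Decomposition numbers. A table.

## 1. The basis $b_w$

**1.1.** Let $k=\mathbf F_2$. Let $V$ be the $k$-vector space with basis $p_1,\dots,p_n,q,\delta$. We set
$$\alpha_0=\delta,\qquad \alpha_i=p_i+p_{i+1}\quad(i\ge1).$$
Let $\alpha_0^\vee\in V^*$ be the coefficient of $q$. For $i\ge1$ let $\alpha_i^\vee$ be the sum of the coefficients of $p_i$ and $p_{i+1}$. The formula $s_i(f)=f+\alpha_i^\vee(f)\alpha_i$ defines an action of $W$ on $V$. For $i\ge1$, $s_i$ exchanges $p_i,p_{i+1}$. The reflection $s_0$ sends $q$ to $q+\delta$ and fixes the other basis vectors. Note that
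$$\alpha_0^\vee(\alpha_1)=\alpha_1^\vee(\alpha_0)=0.$$

This is a balanced realization which satisfies Demazure surjectivity. The two-coloured quantum binomial coefficients occurring in the hypotheses of [A24], [Ha] vanish. (For a bond of order $4$ with Cartan entries $-\beta,-\beta'$ they are $\beta(\beta\beta'-2)$, $\beta'(\beta\beta'-2)$ and $(\beta\beta'-1)(\beta\beta'-2)$.) Hence, by [Ha], the diagrammatic Hecke category of [EW] is well defined and is equivalent to the category of Abe [A21]. We recall the latter.

**1.2.** Let $R$ be the symmetric algebra of $V$ and let $K$ be its fraction field. We consider graded $R$-bimodules $M$, free of finite rank on the right, together with a decomposition
$$M\otimes_RK=\bigoplus_{w\in W}M^w,\qquad mf=w(f)m\quad(m\in M^w,\ f\in R).$$
Morphisms must preserve the decomposition. Tensor products, written $MM'$, are decomposed using the multiplication of $W$. We set $\operatorname{ch}M=\sum_w\dim_K(M^w)\,w\in\mathbf Z[W]$.

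Let $R_w$ be the object of rank one concentrated at $w$. For $s\in S$, let $B_s$ be $R\otimes_{R^s}R$ (up to a shift), with components $1$ and $s$. Products of the $B_s$ are called Bott–Samelson objects.

By [EW], [A21], the indecomposable summands of Bott–Samelson objects are, up to shift, objects $B_w$ indexed by $w\in W$, and the Krull–Schmidt property holds. The object $B_w$ is a summand of the Bott–Samelson object of any reduced expression of $w$. Put $b_w=\operatorname{ch}B_w$. Then:

(a) *$b_1=1$, $b_s=1+s$ and $b_w\in w+\sum_{x<w}\mathbf Nx$;*

(b) *$b_xb_y\in\sum_z\mathbf Nb_z$;*

(c) *the antiautomorphism $w\mapsto w^{-1}$ takes $b_w$ to $b_{w^{-1}}$.*

The same results hold for the other Coxeter systems and realizations which occur below. We also use the standard fact that the $b_w$ depend only on the Coxeter system and the Cartan matrix over $k$. (They are determined by the ranks of the local intersection forms, see [JW, §3].) The basis for a product of two Coxeter systems consists of the products of the basis elements of the factors. For $m\le n$ and $w\in W_m$, the element $b_w$ is the same for $W_m$ as for $W_n$.

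**1.3.** By [AE, Theorem 1.17], the grading of the Hecke category with this Cartan matrix can be refined to a bigrading for which the split Grothendieck ring is $H$. Its indecomposable objects remain indecomposable when the extra grading is forgotten. Hence $\mathbf b_w$ specializes to $b_w$ at $u=v=1$.

The structure constants of $\{\mathbf b_w\}$ lie in $\mathbf N[u^{\pm1},v^{\pm1}]$, so they vanish exactly when their specializations do. Thus $\{\mathbf b_w\}$ and $\{b_w\}$ have the same cells and the same cell orders. It is therefore enough to prove Theorem 0.3 for the basis $\{b_w\}$ of $A=\mathbf R[W]$.

We write $x\le_Ly$ if $b_y$ occurs in some $b_wb_x$. We write $x\le_{LR}y$ if it occurs in some $b_wb_xb_{w'}$. These relations are transitive by 1.2(b). By 1.2(a) we have:

(a) *If $l(xy)=l(x)+l(y)$, then $b_{xy}$ occurs in $b_xb_y$.*

**1.4.** We show:

(a) *If $w\notin\{1,s_0\}$, then $b_w$ acts as zero on $E^{(1^n;\emptyset)}$ and on $E^{(\emptyset;1^n)}$.*

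The quotient $\bar V=V/\langle p_1,\dots,p_n\rangle$ is a realization of the group $\{1,s_0\}$. We define a monoidal functor from the diagrammatic category of $(W,V)$ to that of $(\{1,s_0\},\bar V)$. It sends $B_{s_i}$ to zero for $i\ge1$, keeps the generators of colour $s_0$, and reduces polynomials modulo the $p_i$.

We check the defining relations of [EW]. Those involving only the colour $s_0$ are preserved, since $\alpha_0^\vee(p_i)=0$. Those with a colour $s_i$, $i\ge1$, on the boundary become $0=0$; this includes all relations with more than one colour. The barbell relation of colour $s_i$, $i\ge1$, is preserved since $\alpha_i$ maps to $0$. So the functor exists.

It does not kill $B_1$ or $B_{s_0}$. Hence neither of these is a summand of a Bott–Samelson object whose word contains some $s_i$, $i\ge1$.

Now let $w\notin\{1,s_0\}$. The product of the $b_s$ along a reduced expression of $w$ acts as zero on both representations, since $s_i$ acts as $-1$ for $i\ge1$. This product is $b_w$ plus a sum of elements $b_x$ with $x<w$, $x\notin\{1,s_0\}$. So (a) follows by induction.

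## 2. Induction from $W_a\times W_b$

**2.1.** Let $n=a+b$ with $a,b\ge1$. Let $W'=W_a\times W_b$ be the stabilizer of $\{\pm1,\dots,\pm a\}$. Its set $S'$ of simple reflections consists of the $s_i$ with $i\ne a$ and of the sign change $t$ of $a+1$. The set
$$D=\{d\in W;\ 0<d(1)<\dots<d(a),\ \ 0<d(a+1)<\dots<d(n)\}$$
is a set of representatives for $W/W'$.

(a) *For $s\in S$ and $d\in D$, either $sd\in D$ or $d^{-1}sd\in S'$.*

For $s=s_0$ the second case occurs, since $d^{-1}(1)\in\{1,a+1\}$. For $s=s_i$, $i\ge1$, the first case occurs if exactly one of $d^{-1}(i),d^{-1}(i+1)$ is $\le a$. Otherwise these two numbers are consecutive and the second case occurs.

The space $V$ is a realization of $(W',S')$, in which $t$ has the same root and coroot as $s_0$. Its Cartan matrix is the direct sum of those of 1.1 for $W_a$ and $W_b$. We write $B'_z$, $z\in W'$, for the indecomposable objects. By 1.2, for $z=(z_1,z_2)$ the element $b'_z=\operatorname{ch}B'_z$ equals $b_{z_1}\otimes b_{z_2}$.

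For $h\in A$ and $d\in D$ we write
$$hd=\sum_{d'\in D}d'\,h_{d',d},\qquad h_{d',d}\in\mathbf R[W'].$$

**Proposition 2.2.** *For $w\in W$ and $d,d'\in D$ we have $(b_w)_{d',d}\in\sum_{z\in W'}\mathbf Nb'_z$.*

The proof occupies 2.3–2.5. Gradings are forgotten after completion.

**2.3.** Let $\xi\in V^*$ take the value $1$ on $p_{a+1},\dots,p_n$ and $0$ on the other basis vectors. Let $\mathfrak m\subset R$ be the corresponding maximal ideal. Its stabilizer in $W$ is $W'$. Let $\hat R$ be the completion of $R$ at $\mathfrak m$ and let $\hat K$ be its fraction field. The group $W'$ acts on both. So we can consider $\hat R$-bimodules with a decomposition indexed by $W'$, as in 1.2.

Let $M$ be an object as in 1.2. The left action of $R$ on the finite free $\hat R$-module $M\otimes_R\hat R$ generates a finite commutative $\hat R$-algebra. As $\hat R$ is complete, this algebra is a product of local rings. So $M\otimes_R\hat R$ is a direct sum of pieces indexed by maximal ideals $\mathfrak n$ of $R$, the left action of $\mathfrak n$ on its piece being topologically nilpotent.

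On $M^w$ the left action of $f\in R$ is right multiplication by $w^{-1}(f)$. Hence $M^w\otimes_K\hat K$ comes from the piece with $\mathfrak n=w(\mathfrak m)$.

Let $\Gamma M$ be the piece with $\mathfrak n=\mathfrak m$. It is an $\hat R$-bimodule, free on the right, and
$$\Gamma M\otimes_{\hat R}\hat K=\bigoplus_{w\in W'}M^w\otimes_K\hat K.$$
We set $M_{d',d}=\Gamma(R_{d'^{-1}}MR_d)$. This is an additive functor of $M$, and

(a) $\operatorname{ch}(M_{d',d})=(\operatorname{ch}M)_{d',d}$.

The decomposition into pieces can now be written as
$$MR_d\otimes_R\hat R=\bigoplus_{d'\in D}R_{d'}\otimes_RM_{d',d}.$$
Applying this first to $M'$ and then to $M$, we obtain

(b) $(MM')_{d'',d}\cong\bigoplus_{d'\in D}M_{d'',d'}\otimes_{\hat R}M'_{d',d}$.

**2.4.** We compute $(B_s)_{d',d}$ in the two cases of 2.1(a).

Assume that $sd\in D$. By 2.3(a), $(B_s)_{d',d}$ is zero unless $d'\in\{d,sd\}$. For these two values it is free of rank one and concentrated at $1\in W'$. So it is the unit object $\hat R$.

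Assume that $s'=d^{-1}sd\in S'$. Then $R_{d^{-1}}B_sR_d\cong R\otimes_{R^{s'}}R$, with components $1$ and $s'$. So $(B_s)_{d,d}\cong B'_{s'}\otimes_R\hat R$, and $(B_s)_{d',d}=0$ for $d'\ne d$.

Using 2.3(b) and passing to a summand, we get:

(a) *$(B_w)_{d',d}$ is a direct summand of $C\otimes_R\hat R$, where $C$ is a direct sum of Bott–Samelson objects for $(W',S')$.*

**2.5.** Consider the automorphism of $R$ given by $f\mapsto f+\xi(f)$ for $f\in V$. It commutes with $W'$, since $\xi$ is fixed by $W'$. It takes the ideal $R_+$ of polynomials without constant term to $\mathfrak m$. Transport by this automorphism preserves each $R\otimes_{R^{s'}}R$ together with its decomposition. Therefore, to find the possible characters of summands of $C\otimes_R\hat R$, we may replace $\hat R$ by the completion $\tilde R$ of $R$ at $R_+$.

Now $C$ is a direct sum of shifts of objects $B'_z$. Let $\mathcal E_z$ be the ring of endomorphisms of $B'_z$ of all degrees. It consists of the right $R$-linear endomorphisms which preserve the decomposition. So it is the kernel of the map taking an endomorphism to its off-diagonal components. By flatness, the endomorphism ring of $B'_z\otimes_R\tilde R$ is $\mathcal E_z\otimes_R\tilde R$.

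The finite dimensional graded algebra $\mathcal E_z/\mathcal E_zR_+$ has a local degree zero part, so it is local. Hence $\mathcal E_z\otimes_R\tilde R$ is local. By the Krull–Schmidt theorem, every summand of $C\otimes_R\tilde R$ is a direct sum of objects $B'_z\otimes_R\tilde R$. Together with 2.3(a) and 2.4(a), this proves Proposition 2.2.

## 3. The modules $N_\lambda$

**3.1.** A nonzero finite dimensional $A$-module is said to be *based* if it is given a basis in which every $b_w$ acts by a nonnegative matrix. A based module is *transitive* if the directed graph of the matrix of $\gamma=\sum_{s\in S}b_s$ is strongly connected. Left cell modules are transitive, because each $b_w$ occurs in a product of elements $b_s$.

For any $A$-module $N$ we set
$$\operatorname{Supp}N=\{w\in W;\ b_wN\ne0\}.$$
If a nonnegative combination of the $b_w$ kills a based module, then so does each of its terms. Hence:

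(a) *If $N$ is based, $y\in\operatorname{Supp}N$ and $x\le_{LR}y$, then $x\in\operatorname{Supp}N$.*

Let $N$ be transitive. By the Perron–Frobenius theorem, the largest real eigenvalue of $\gamma$ on $N$ is simple and has an eigenvector $e$ with strictly positive coordinates. Since $N$ is semisimple, $e$ lies in an irreducible summand, and that summand has multiplicity one in $N$. We denote its label by $\tau(N)\in\mathcal P_n$. If $b_we=0$, then $b_wN=0$. Thus

(b) $\operatorname{Supp}E^{\tau(N)}=\operatorname{Supp}N$.

**3.2.** We show:

(a) *If $N$ is transitive and $\operatorname{Supp}E^{\lambda'}\subset\operatorname{Supp}N$, then $\lambda'\le\tau(N)$. In particular this holds for each constituent $E^{\lambda'}$ of $N$.*

Write $\lambda'=(\mu';\nu')$ and $\tau(N)=\lambda=(\mu;\nu)$. For $I\subset S$ let $\pi_I$ be the average of the elements of the parabolic subgroup $W_I$. If $I\ne\emptyset$, then $\pi_I$ is the limit of the powers of $(2|I|)^{-1}\sum_{s\in I}b_s$. So by 1.2(b), $\pi_I$ is a nonnegative combination of the $b_w$. This also holds for $I=\emptyset$.

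Assume that $\pi_IE^{\lambda'}\ne0$. Then some $b_w$ occurring in $\pi_I$ has $w\in\operatorname{Supp}N$, so that $\pi_Ie\ne0$. Thus every $W_I$ with a nonzero fixed vector in $E^{\lambda'}$ has one in $E^\lambda$.

Let $W_I=W_r\times S_{m_1}\times S_{m_2}\times\cdots$, where the $S_{m_j}$ are symmetric groups. By Pieri's rule, $E^\lambda$ has a nonzero fixed vector exactly when $\lambda$ can be built from $(r;\emptyset)$ in successive steps, the $j$-th step adding a horizontal strip to each component, with $m_j$ boxes in all.

Take $r=0$ and $m_j=\mu'_j+\nu'_j$. Then $\lambda'$ can be built in this way, hence so can $\lambda$. After $j$ steps each component has at most $j$ rows. Therefore
$$\sum_{i\le j}(\mu'_i+\nu'_i)\le\sum_{i\le j}(\mu_i+\nu_i).$$

Next take $r=\mu'_1$ and $m_j=\nu'_j+\mu'_{j+1}$. Again $\lambda'$, hence $\lambda$, can be built. After $j$ steps the two components have at most $j+1$ and $j$ rows. Therefore
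$$\mu'_1+\sum_{i\le j}(\nu'_i+\mu'_{i+1})\le\mu_1+\sum_{i\le j}(\nu_i+\mu_{i+1}).$$
This proves (a).

**3.3.** Let $N_1,N_2$ be transitive modules for $W_a,W_b$. We give $N=\operatorname{Ind}_{W'}^W(N_1\boxtimes N_2)$ the basis $d\otimes m$, where $d\in D$ and $m$ runs through the product basis of $N_1\boxtimes N_2$. We show:

(a) *$N$ is based and transitive, and $\tau(N)=\tau(N_1)+\tau(N_2)$.*

It is based by Proposition 2.2. In the two cases of 2.1(a) we have respectively
$$b_s(d\otimes m)=d\otimes m+sd\otimes m,\qquad b_s(d\otimes m)=d\otimes b'_{d^{-1}sd}\,m.$$
Steps of the first kind connect any two elements of $D$, in both directions, without changing $m$. Every $s'\in S'$ occurs in a step of the second kind: for $s'\ne t$ take $d=1$, and for $s'=t$ take $d$ with $d(a+1)=1$. So $N$ is transitive.

Put $\lambda=\tau(N_1)+\tau(N_2)$. By the Littlewood–Richardson rule, the representation induced from $E^{\kappa^1}\boxtimes E^{\kappa^2}$ contains $E^{\kappa^1+\kappa^2}$, and all its constituents have labels $\le\kappa^1+\kappa^2$. So $E^\lambda$ occurs in $N$. By 3.2(a) for $N_1$ and $N_2$, all constituents of $N$ have labels $\le\lambda$, so that $\tau(N)\le\lambda$. By 3.2(a) for $N$ we have $\lambda\le\tau(N)$. This proves (a).

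(b) *For every $\lambda\in\mathcal P_n$ there is a transitive module $N_\lambda$ with $\tau(N_\lambda)=\lambda$.*

If $\lambda$ is $(1^n;\emptyset)$ or $(\emptyset;1^n)$ we take $N_\lambda=E^\lambda$, which is based by 1.4(a). Any other $\lambda$ is a sum of two nonempty bipartitions, and we apply (a) and induction on $n$.

**3.4.** For a two-sided cell $J$, let $A_{\ge J}$ and $A_{>J}$ be the spans of the $b_w$ with $w$ in a cell $\ge J$ and $>J$ respectively. These are two-sided ideals of $A=\bigoplus_\lambda\operatorname{End}(E^\lambda)$.

The quotients $A_J=A_{\ge J}/A_{>J}$ are the successive quotients of a chain of ideals of $A$. So for each $\lambda$ there is a unique cell $J(\lambda)$ such that $E^\lambda$ occurs in $A_{J(\lambda)}$. Every cell arises in this way. Moreover:

(a) *If $\mathcal J$ is an upward closed set of two-sided cells, the $b_w$ with $w$ in a cell of $\mathcal J$ span $\bigoplus_{J(\lambda)\in\mathcal J}\operatorname{End}(E^\lambda)$.*

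By (a), $b_wE^\lambda\ne0$ implies that the cell of $w$ is $\le J(\lambda)$. Also $A_{>J(\lambda)}$ kills $E^\lambda$ while $A_{\ge J(\lambda)}$ does not, so $\operatorname{Supp}E^\lambda$ meets $J(\lambda)$. Applying 3.1(a),(b) to $N_\lambda$, we deduce

(b) $\operatorname{Supp}E^\lambda=\operatorname{Supp}N_\lambda=\bigcup_{J\le J(\lambda)}J$.

From (b) and 3.2(a) we obtain:

(c) *If $J(\lambda')\le J(\lambda)$, then $\lambda'\le\lambda$.*

In particular $\lambda\mapsto J(\lambda)$ is injective. So it is a bijection from $\mathcal P_n$ to the set of two-sided cells. We define $c(w)\in\mathcal P_n$ by $w\in J(c(w))$.

Let $M$ be the module of a left cell in $J(\lambda)$. It is a subquotient of $A_{J(\lambda)}$, so its only constituent is $E^\lambda$. It is transitive, so by 3.1 this constituent has multiplicity one. Hence:

(d) *Every left cell in $J(\lambda)$ carries the representation $E^\lambda$.*

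## 4. The map $\sigma$

**4.1.** Let $U=\mathbf C^{2n}$ with a symplectic form, let $G=Sp(U)$, and let $X=U\oplus\Lambda^2U$. We identify $\Lambda^2U$ with the space of self-adjoint endomorphisms of $U$. The nonzero weights of $X$ are the roots in 0.6 and their negatives, each with multiplicity one. The sum $X^+$ of the positive weight spaces is stable under a Borel subgroup $B$.

The exotic nilpotent cone $GX^+$ consists of the pairs $(\eta,\theta)\in X$ with $\theta$ nilpotent. We label its orbits as in [AH, §6]. If $(\eta,\theta)\in\mathcal O_{(\mu;\nu)}$, then:

(a) *The Jordan type of $\theta$ is $\mu+\nu$ with each part repeated twice, and $\dim\mathbf C[\theta]\eta=\mu_1$.*

For $w\in W$, let $X_w$ be the sum of the weight spaces of the roots $\alpha>0$ with $w\alpha<0$. We define $\sigma(w)$ by the condition that $\mathcal O_{\sigma(w)}\cap X_w$ is dense in $X_w$.

**4.2.** The exotic Steinberg variety is
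$$Z=\{(\zeta,g_1B,g_2B);\ \zeta\in g_1X^+\cap g_2X^+\}.$$
For $x\in W$, let $Z_x$ be the subset where $g_1^{-1}g_2\in BxB$. It is a vector bundle over a $G$-orbit, with fibre $X^+\cap x^{-1}X^+=X_{w_0x}$ at $(x^{-1}B,B)$. The closures of the $Z_x$ are the irreducible components of $Z$. Their classes $z_x$ form a basis of the top Borel–Moore homology $H_{\rm top}(Z,\mathbf C)$, which is an algebra under convolution.

We use the exotic Springer correspondence in the following form. (See [K09, §8], and [CG, §3.5] for the filtration by orbits. For the explicit labels see [K11], [SS].)

(a) *There is an algebra isomorphism $H_{\rm top}(Z,\mathbf C)\cong\mathbf C[W]$ under which $z_1=1$ and $z_s$ is a nonzero multiple of $1-s$ for $s\in S$. For any downward closed subset $\mathcal D\subset\mathcal P_n$, the $z_x$ with $\sigma(w_0x)\in\mathcal D$ span the ideal*
$$I_{\mathcal D}=\bigoplus_{\lambda\in\mathcal D}\operatorname{End}(\mathbf C\otimes E^\lambda).$$

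In this normalization the open orbit corresponds to the trivial representation.

By considering supports in a convolution along a reduced expression, we see that $x$ lies in the span of the $z_y$ with $y\le x$. Hence

(b) $z_x\in\mathbf C^*x+\sum_{y<x}\mathbf Cy$.

**4.3.** We show:

(a) *$c(w)=\sigma(w)$ for all $w\in W$.*

Choose a total order on $W$ which refines the Bruhat order. The leading element of a nonzero vector of $\mathbf C[W]$ is the largest element of $W$ occurring in it. For a subspace $Y$, let $\operatorname{Lead}(Y)$ be the set of leading elements of its nonzero vectors.

Let $\mathcal U\subset\mathcal P_n$ be upward closed, with complement $\mathcal D$. Let $I_{\mathcal U}$ be the ideal complementary to $I_{\mathcal D}$. By 3.4(a),(c), it has the basis $\{b_w;\ c(w)\in\mathcal U\}$. So by 1.2(a),
$$\operatorname{Lead}(I_{\mathcal U})=\{w;\ c(w)\in\mathcal U\}.$$

Give $\mathbf C[W]$ the bilinear form for which $W$ is orthonormal, and let $\{z_x^*\}$ be the basis dual to $\{z_x\}$. The representations of $W$ are self-dual, so $I_{\mathcal U}$ is the orthogonal complement of $I_{\mathcal D}$. By 4.2(a) it has the basis $\{z_x^*;\ \sigma(w_0x)\in\mathcal U\}$. Since it is an ideal, it also has the basis
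$$\{w_0z^*_{w_0w};\ \sigma(w)\in\mathcal U\}.$$

By 4.2(b) we have $z_x^*\in\mathbf C^*x+\sum_{y>x}\mathbf Cy$. Multiplication by $w_0$ reverses the Bruhat order, so the leading element of $w_0z^*_{w_0w}$ is $w$. Thus
$$\operatorname{Lead}(I_{\mathcal U})=\{w;\ \sigma(w)\in\mathcal U\}.$$
As $\mathcal U$ is arbitrary, (a) follows.

We now have $J(\lambda)=J_\lambda$. With 3.4(d) and 1.3, this proves 0.3(a),(b).

## 5. Left cells

**5.1.** For $w\in W$ and $1\le m\le n$, write $w=yw_{(m)}$, where $w_{(m)}\in W_m$ and $y$ has minimal length in $wW_m$. A positive root of $W_m$ is made negative by $w$ exactly when it is made negative by $w_{(m)}$.

Let $(F_i)$ be the flag fixed by $B$. An element of $X^+$ induces a point of the exotic nilpotent cone of $F_{n-m}^\perp/F_{n-m}$. This point is obtained by projecting to the weight spaces of the roots of $W_m$. The projection maps $X_w$ onto the space $X_{w_{(m)}}$ defined for $W_m$. So a generic element of $X_w$ induces a point of type $\sigma(w_{(m)})$.

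By [NRS1, Theorem 2.12], the sequence of these induced types at a generic flag gives a bijection from the irreducible components of the exotic Springer fibre over a point of $\mathcal O_\lambda$ to the standard bitableaux of shape $\lambda$. Here a standard bitableau is viewed as a chain of bipartitions. The components of $Z$ then correspond bijectively to the pairs of standard bitableaux of equal shape. This is the exotic Robinson–Schensted correspondence [NRS2].

By the preceding calculation, the pair attached to $Z_{w_0w}$ is $(P(w),Q(w))$, where
$$Q(w)=(\sigma(w_{(1)}),\sigma(w_{(2)}),\dots,\sigma(w_{(n)})),\qquad P(w)=Q(w^{-1}).$$
There are $\dim E^\lambda$ standard bitableaux of shape $\lambda$. Hence:

(a) *Each fibre of $Q$ contained in $J_\lambda$ has $\dim E^\lambda$ elements.*

**5.2.** We show:

(a) *If $x\le_Lx'$, then $c(x_{(m)})\le c(x'_{(m)})$ for $1\le m\le n$.*

For $m=n$ this follows from 3.4(c). Let $m<n$ and let $\mathcal U\subset\mathcal P_m$ be upward closed. Let $I$ be the ideal of $\mathbf R[W_m]$ spanned by the $b_z$ with $c(z)\in\mathcal U$. Let $Y=AI$.

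We use §2 with $a=m$. The elements $d\,(b_{z_1}\otimes b_{z_2})$ form a basis of $A$, and $Y$ is spanned by those with $c(z_1)\in\mathcal U$. By Proposition 2.2 with $d=1$, each $b_w$ is a nonnegative combination of this basis. Therefore:

(b) *If a nonnegative combination of the $b_w$ lies in $Y$, then each of its terms lies in $Y$.*

Next we show:

(c) *$b_w\in Y$ if and only if $c(w_{(m)})\in\mathcal U$.*

Write $w=yw_{(m)}$ as in 5.1. If $c(w_{(m)})\in\mathcal U$, then $b_yb_{w_{(m)}}\in Y$, so $b_w\in Y$ by 1.3(a) and (b).

Conversely, assume that $b_w\in Y$. The part of $b_w$ supported on the coset $yW_m$ is then $yh$ with $h\in I$. By 1.2(a), $h$ is $w_{(m)}$ plus a combination of shorter elements. So $b_{w_{(m)}}$ occurs in $h$, and $c(w_{(m)})\in\mathcal U$. This proves (c).

Now take $\mathcal U=\{\kappa;\ \kappa\ge c(x_{(m)})\}$. Then $b_x\in Y$ by (c). Since $Y$ is a left ideal, (b) gives $b_{x'}\in Y$. Applying (c) again we obtain (a).

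**5.3.** By 5.2(a) and 4.3(a), the map $Q$ is constant on each left cell. A left cell in $J_\lambda$ has $\dim E^\lambda$ elements by 3.4(d). By 5.1(a) it is therefore a whole fibre of $Q$. The assertion about right cells follows from 1.2(c). This proves 0.3(c).

## 6. The order on two-sided cells

**6.1.** We write $\lambda'\preceq\lambda$ if $J_{\lambda'}\le J_\lambda$. By 3.4(b) this means that $\operatorname{Supp}E^{\lambda'}\subset\operatorname{Supp}E^\lambda$. By 3.4(c) it implies $\lambda'\le\lambda$. It remains to prove the converse.

We first show:

(a) *Let $\kappa^1\preceq\lambda^1$ in $\mathcal P_a$ and $\kappa^2\preceq\lambda^2$ in $\mathcal P_b$. If $E^\kappa$ occurs in $\operatorname{Ind}_{W'}^W(E^{\kappa^1}\boxtimes E^{\kappa^2})$, then $\kappa\preceq\lambda^1+\lambda^2$.*

Assume that $b_w$ kills $E^{\lambda^1+\lambda^2}$. By 3.3(a) and 3.1(b), it kills the module induced from $N_{\lambda^1}\boxtimes N_{\lambda^2}$. So each $(b_w)_{d',d}$ kills $N_{\lambda^1}\boxtimes N_{\lambda^2}$.

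By Proposition 2.2, the same is true of each term $b_{z_1}\otimes b_{z_2}$ of $(b_w)_{d',d}$. For such a term we have $z_i\notin\operatorname{Supp}E^{\lambda^i}$ for $i=1$ or $i=2$. Hence the term kills $E^{\kappa^1}\boxtimes E^{\kappa^2}$. It follows that $b_w$ kills the representation induced from $E^{\kappa^1}\boxtimes E^{\kappa^2}$, and so it kills $E^\kappa$. This proves (a).

(b) *Assume that $|\mu'|=|\mu|$, $|\nu'|=|\nu|$, and that $\mu'\le\mu$, $\nu'\le\nu$ in the dominance order. Then $(\mu';\nu')\preceq(\mu;\nu)$.*

Write $(\mu;\nu)$ as the sum of its columns $(1^h;\emptyset)$ and $(\emptyset;1^h)$. By Young's rule, $E^{(\mu';\nu')}$ occurs in the representation induced from the product of the corresponding one dimensional representations. So (b) follows by repeated use of (a).

**6.2.** Let $\mathcal C_m=\{(1^h;1^{m-h});\ 0\le h\le m\}\subset\mathcal P_m$. We show:

(a) *On $\mathcal C_m$ the orders $\preceq$ and $\le$ coincide.*

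For $0\le j\le m$ define $y_j\in W_m$ by $y_j(i)=-(j+1-i)$ for $1\le i\le j$ and $y_j(i)=i$ for $i>j$. The positive roots made negative by $y_j$ are the $\epsilon_i$ with $i\le j$ and the $\epsilon_i+\epsilon_{i'}$ with $i<i'\le j$. These sets increase with $j$. So $y_{j+1}=xy_j$ for some $x$ with $l(y_{j+1})=l(x)+l(y_j)$. By 1.3(a) and 4.3(a) we get
$$\sigma(y_0)\preceq\sigma(y_1)\preceq\dots\preceq\sigma(y_m).$$

We have $X_{y_j}=U_j\oplus\Lambda^2U_j$, where $U_j$ is the isotropic subspace with weights $\epsilon_1,\dots,\epsilon_j$. A generic $(\eta,\theta)\in X_{y_j}$ satisfies
$$\theta^2=0,\qquad\theta\eta=0,\qquad\operatorname{Im}\theta+\mathbf C\eta=U_j.$$
The last equality shows that the $\sigma(y_j)$ are distinct.

If $j\ge1$, then $\eta\ne0$, and 4.1(a) shows that $\sigma(y_j)=(\mu;\nu)$ has $\mu_1=1$ and $\nu_1\le1$. Also $\sigma(y_0)=(\emptyset;1^m)$. So the $\sigma(y_j)$ are the $m+1$ elements of $\mathcal C_m$. Thus $\preceq$ is a total order on $\mathcal C_m$. Since it implies $\le$, (a) follows.

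**6.3.** Assume that $\lambda=(\mu;\nu)$ covers $\lambda'$ for the order $\le$. By [AH, Lemma 3.7], one of the following holds.

(i) $\lambda'$ is obtained from $\lambda$ by moving a box to a lower row of the same component.

(ii) For some $i\le j$ with $\mu_j>\mu_{j+1}$, and with $\nu_{i-1}>\nu_i$ if $i>1$, $\lambda'$ is obtained by subtracting $1$ from $\mu_i,\dots,\mu_j$ and adding $1$ to $\nu_i,\dots,\nu_j$.

(iii) For some $i\le j$ with $\nu_j>\nu_{j+1}$ and $\mu_i>\mu_{i+1}$, $\lambda'$ is obtained by subtracting $1$ from $\nu_i,\dots,\nu_j$ and adding $1$ to $\mu_{i+1},\dots,\mu_{j+1}$.

In case (i) we have $\lambda'\preceq\lambda$ by 6.1(b).

In case (ii) put $\kappa=(1^j;1^{i-1})$ and $\kappa'=(1^{i-1};1^j)$. In case (iii) put $\kappa=(1^i;1^j)$ and $\kappa'=(1^{j+1};1^{i-1})$. In both cases $\rho=\lambda-\kappa$ is a bipartition and $\lambda'=\rho+\kappa'$.

From $\lambda'\le\lambda$ we get $\kappa'\le\kappa$, so $\kappa'\preceq\kappa$ by 6.2(a). If $\rho$ is empty, this says that $\lambda'\preceq\lambda$. Otherwise $E^{\lambda'}$ occurs in the representation induced from $E^\rho\boxtimes E^{\kappa'}$, and $\lambda'\preceq\lambda$ by 6.1(a).

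This proves 0.3(d). The proof of Theorem 0.3 is complete.

## 7. Decomposition numbers. A table

**7.1.** We prove 0.4(b). For a left cell $L$, let $M_L$ be the corresponding $H$-module. If $L\subset J_\lambda$, then by 0.3(b) the number $d_{\lambda,\Delta}$ is the multiplicity of $\Delta$ in $F\otimes M_L$.

Choose a nonzero $m\in\Delta$. Among the $x$ with $\mathbf b_xm\ne0$, choose one which is maximal for $\le_L$. Let $L$ be its left cell and let $\lambda=\sigma(x)$. The map $\mathbf b_y\mapsto\mathbf b_ym$, $y\in L$, is a nonzero homomorphism $F\otimes M_L\to\Delta$. So $d_{\lambda,\Delta}\ne0$.

Now assume that $d_{\kappa,\Delta}\ne0$. Since $\mathbf b_x$ does not kill $\Delta$, it does not kill the module of a left cell in $J_\kappa$. Hence $J_\lambda\le J_\kappa$, and $\lambda\le\kappa$ by 0.3(d). This proves 0.4(b).

**7.2. Table for $W_2$.** Each row is a left cell.

| Left cell | $Q$ | Representation |
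|---|---|---|
| $1$ | $(\emptyset;1),\ (\emptyset;1^2)$ | $E^{(\emptyset;1^2)}$ |
| $s_0$ | $(1;\emptyset),\ (1^2;\emptyset)$ | $E^{(1^2;\emptyset)}$ |
| $s_1$ | $(\emptyset;1),\ (\emptyset;2)$ | $E^{(\emptyset;2)}$ |
| $s_1s_0,\ s_0s_1s_0$ | $(1;\emptyset),\ (1;1)$ | $E^{(1;1)}$ |
| $s_0s_1,\ s_1s_0s_1$ | $(\emptyset;1),\ (1;1)$ | $E^{(1;1)}$ |
| $w_0$ | $(1;\emptyset),\ (2;\emptyset)$ | $E^{(2;\emptyset)}$ |

The four middle rows together form a single two-sided cell for the Kazhdan–Lusztig basis with equal parameters.

One feature of type $A$ does not carry over. In $W_2$ we have
$$b_{s_0}b_{s_1s_0}=b_{s_0s_1s_0},\qquad b_{s_0}b_{s_1s_0s_1}=2b_{s_0s_1}+b_{w_0}.$$
So the two left cells carrying $E^{(1;1)}$ have different structure constants, and $\{\mathbf b_w\}$ is not a cellular basis in the sense of Graham and Lehrer.
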